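\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,total={16cm,23cm},top=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dd}{\mathfrak{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem*{conventions}{Conventions}
\numberwithin{equation}{section}

\title{Every metric space has Talagrand type one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $L^1$ form of Talagrand's influence inequality holds, with an absolute constant, for maps from the discrete cube into an arbitrary metric space. The proof is a $K$-inequality for a nonlinear operator defined by a random geodesic. We also obtain a reduction principle, which describes all rearrangement-invariant versions of the inequality.
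\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine which metric spaces satisfy the $L^1$ version of Talagrand's influence inequality. Let $\C_n=\{-1,1\}^n$, and let $x^i$ be the point $x$ with its $i$th sign reversed. For a map $f$ from $\C_n$ into a metric space $(M,d)$, put
\[
\dd_if(x)=d(f(x),f(x^i)),\qquad D_f(x,y)=d(f(x),f(y)).
\]
If $x,y$ are independent and uniformly distributed, the triangle inequality gives $\E D_f\le\sum_i\E\,\dd_if$. For Boolean functions, Kahn, Kalai and Linial \cite{KKL} and Talagrand \cite{Ta} showed that a logarithmic factor is gained when $f$ changes across few edges in each direction. Cordero-Erausquin and Eskenazis \cite{CE} made this gain into a metric invariant. With $\psi_{p,\delta}(t)=t^p\log^{-\delta}(e+t)$, they say that $M$ has \emph{Talagrand type $(p,\psi_{p,\delta})$} if
\begin{equation}\label{E:type}
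\E D_f^p\le C\sum_{i=1}^n\|\dd_if\|_{\psi_{p,\delta}}^p\quad\text{for every $n$ and every $f\colon\C_n\to M$},
\end{equation}
where the right-hand side involves the Luxemburg functional.

For Banach spaces and $p>1$, inequalities of this kind were derived from Rademacher or martingale type in \cite{CE,IS,Ar}. Those arguments apply hypercontractivity to the derivatives of $f$, and this gives nothing in $L^1$. The endpoint $p=1$ was therefore treated separately in \cite[Section~9]{CE}. It was shown there that $L_1(\mu)$ has Talagrand type $(1,\psi_{1,1})$, and the problem of going beyond $L_1(\mu)$ was raised, specifically for noncommutative $L_1$-spaces. Those spaces were recently treated by Luo, Wang and Zhou \cite{LWZ}, by way of the influence inequality for Hilbert-space-valued functions. As far as we know, the endpoint has remained open for general Banach spaces, such as $\ell_\infty$, with any $\delta>0$. Reduction to scalar functions cannot be taken for granted here. On expanders, for instance, the $L^1$ Poincar\'e inequality holds for real functions and fails for general metric targets (\cite{LLR}).

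Our main result, Theorem~\ref{T:main}, settles the endpoint: \emph{every metric space has Talagrand type $(1,\psi_{1,1})$}, with the constant $C=9/2$. In particular, this invariant never obstructs a bi-Lipschitz embedding. A model case is purely combinatorial. Mark an arbitrary set of edges of the cube, and let $a_i$ be the proportion of marked edges in direction $i$. Then two independent random vertices can be joined by a shortest path whose expected number of marked edges is at most
\begin{equation}\label{E:marked}
\frac32\sum_{i=1}^n\frac{a_i}{\log(e/a_i)}.
\end{equation}
Marking the edge boundary of a set gives Talagrand's inequality for sets, and with it the theorem of Kahn, Kalai and Linial.

The reduction principle below is modeled on the work of Baena-Miret, Gogatishvili, Mihula and Pick \cite{BGMP} on Gaussian--Sobolev embeddings. They take as the basic object a $K$-inequality for an operator that need not be linear. They express it as an integral inequality for rearrangements, in which the variable is changed by a logarithmic factor, and reduce boundedness in rearrangement-invariant spaces to that of one-dimensional operators. Our operator is also nonlinear, since we let a path depend on the lengths of the edges. The path is grown from the middle, and each new edge is attached at the end where it is shorter. Its length $W$ satisfies the $K$-inequality
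\begin{equation}\label{E:introK}
\int_0^tW^*(s)\,ds\le\int_0^tU_f(\sigma^{-1}(s))\,ds,\qquad 0<t\le\tfrac12,
\end{equation}
where $U_f=\sum_i(\dd_if)^*$ and $\sigma^{-1}(s)\approx s\log(e/s)$. This is, up to constants, the change of variable that appears in the Gaussian case of \cite{BGMP}. At $t=\frac12$, inequality \eqref{E:introK} gives \eqref{E:type}.

Using \eqref{E:introK} for all $t$, we obtain a reduction principle, Theorem~\ref{T:reduction}. For a rearrangement-invariant quasinorm $X$ and a rearrangement-invariant norm $Y$, the following statements are equivalent:
\begin{enumerate}[(i)]
\item $\|D_f\|_Y\lesssim\|U_f\|_X$ for maps $f$ into all metric spaces;
\item the same inequality holds for real-valued $f$;
\item the operator $Sh(t)=\frac1{\log(e/t)}\int_t^1h^*(s)\frac{ds}s$ is bounded from $X$ to $Y$.
\end{enumerate}
It shows, among other things, that the logarithmic gain in the main theorem is optimal.

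Several ingredients are borrowed. Integrating the hypercontractive bound over the noise parameter is the mechanism of Talagrand's proof and of its semigroup version \cite{CL}. The truncation argument in Theorem~\ref{T:sharpK} is that of Mart\'{\i}n and Milman \cite{MM}, and passing from a vector-valued function to its norm is used for a similar purpose in \cite{CE2}. We have not found the two-ended construction of paths in the literature.

For $p>1$ we prove only a partial result, Theorem~\ref{T:Enflo}. We do not decide whether Enflo type $p>1$ implies Talagrand type $(p,\psi_{p,1})$ for general metric spaces.

\section{Preliminaries}

\begin{conventions}\
\begin{itemize}
\item The cube $\C_n$ carries the uniform probability measure $\mu$, and $\C_n\times\C_n$ carries $\mu\otimes\mu$. Points of $\C_n$ are multiplied coordinatewise.
\item We put $\ell(t)=\log(e/t)$ for $t\in(0,1]$, and $1/\ell(0)=0$.
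\item The constants in $\lesssim$ and $\approx$ may depend on the function spaces involved, but never on $n$, $M$ or the functions.
\end{itemize}
\end{conventions}

\subsection*{Rearrangements and function spaces}
For a function $g$ on a probability space and $t\in(0,1)$, let
\[
g^*(t)=\inf\{\lambda\ge0\colon\P(|g|>\lambda)\le t\},\qquad g^{**}(t)=\frac1t\int_0^tg^*(s)\,ds.
\]
Then $tg^{**}(t)=K(g,t;L^1,L^\infty)$. In particular, $g\mapsto g^{**}(t)$ is subadditive and does not increase under conditional expectations. See \cite[Chapters~2 and~5]{BS}.

A \emph{rearrangement-invariant (r.i.) quasinorm} is a quasinorm $\|\cdot\|_X$ on measurable functions on $(0,1)$ that depends only on $g^*$, is monotone, has the Fatou property and is finite on constants. If it satisfies the triangle inequality, it is an \emph{r.i.~norm}. For $g$ on any probability space we write $\|g\|_X=\|g^*\|_X$. For every $c\ge1$,
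\begin{equation}\label{E:dilation}
\|g^*(\cdot/c)\|_X\le C(c,X)\|g\|_X,
\end{equation}
because $g^*(\cdot/2)$ is equimeasurable with a sum of two functions whose rearrangements do not exceed $g^*$. For an r.i.~norm $Y$, the Hardy--Littlewood--P\'olya principle (\cite[Chapter~2, Theorem~4.6]{BS}) says that $g^{**}\le h^{**}$ implies $\|g\|_Y\le\|h\|_Y$.

The Orlicz--Karamata quasinorms that we need are $\|g\|_{L^{p,\ell^\alpha}}=\|\ell^\alpha g^*\|_{L^p(0,1)}$. They are equivalent to r.i.~norms if $1<p<\infty$, or if $p=1$ and $\alpha\ge0$ (see \cite[Section~2]{BGMP}). The Luxemburg functional is $\|g\|_\psi=\inf\{c>0\colon\E\psi(|g|/c)\le1\}$.

\subsection*{The discrete cube}
Let $A\subset\C_n$ with $\mu(A)=a$, and let $\theta\in[0,1]$. The small-set expansion theorem, a consequence of Bonami's hypercontractive inequality (\cite[Section~9.5]{OD}), states that the Fourier--Walsh coefficients of $\chi_A$ satisfy
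\[
\sum_{J\subset\{1,\dots,n\}}(1-\theta)^{|J|}\,\widehat{\chi_A}(J)^2\le a^{2/(2-\theta)}.
\]
Suppose that $x$ is uniform, that $\eta\in\C_n$ is independent of $x$ and has independent coordinates, and that $0\le\E\eta_j\le1-\theta$ for every coordinate $j$ on which $\chi_A$ depends. Since $2/(2-\theta)\ge1+\theta/2$, we obtain
\begin{equation}\label{E:SSE}
\P(x\in A,\ x\eta\in A)=\sum_J\widehat{\chi_A}(J)^2\prod_{j\in J}\E\eta_j\le a^{1+\theta/2}.
\end{equation}

A metric space has \emph{Enflo type $p$ with constant $T\ge1$} if every map $f$ from a cube into it satisfies $\E\,d(f(x),f(-x))^p\le T^p\sum_i\E(\dd_if)^p$.

\section{Main results}

We first define the change of variable.

\begin{definition}
Let $\sigma\colon[0,1]\to[0,\frac12]$ be the increasing bijection
\[
\sigma(a)=\frac12\int_0^1a^{1+\theta/2}\,d\theta.
\]
\end{definition}

\begin{remark}
We have $\int_0^1a^{\theta/2}\,d\theta\le\min\{1,2/\log(1/a)\}\le3/\ell(a)$. Consequently,
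\begin{equation}\label{E:sigma}
\sigma(a)\le\frac{3a}{2\ell(a)}\quad\text{and}\quad\sigma'(a)\le\frac9{4\ell(a)}\qquad\text{for every $a\in(0,1)$}.
\end{equation}
Restricting the integral to $\theta\le1/\ell(a)$ gives $\sigma(a)\approx a/\ell(a)$, whence $\sigma^{-1}(s)\approx s\ell(s)$.
\end{remark}

The next definition describes the nonlinear operator on which the paper rests.

\begin{definition}\label{D:path}
A \emph{weight} is a family of functions $w_i\colon\C_n\to[0,\infty)$, $1\le i\le n$, such that $w_i(x)=w_i(x^i)$. We regard $w_i(x)$ as the length of the edge $\{x,x^i\}$. To \emph{split} a pair $(x,y)$ with $x_i=y_i$ at $i$ is to replace it by
\[
(x^i,y)\quad\text{if $w_i(x)\le w_i(y)$},\qquad\qquad(x,y^i)\quad\text{otherwise}.
\]
The \emph{cost} of the split is $\min\{w_i(x),w_i(y)\}$.

Let $z$ and $\xi$ be uniform in $\C_n$ and let $\theta_1,\dots,\theta_n$ be uniform in $(0,1)$, all independent. Start from the pair $(z,z)$, and split at every $i$ with $\xi_i=-1$, in increasing order of $\theta_i$. Denote the final pair by $(\bar x,\bar y)$. Let $m_i$ be the cost of the split at $i$, with $m_i=0$ if $\xi_i=1$, and let $W=\sum_im_i$.
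\end{definition}

The edges traversed by the two points form a path from $\bar x$ through $z$ to $\bar y$, of total length $W$. No direction is used twice, so this path is a geodesic for the Hamming metric. Although the choice of the end depends on the current position, it does not bias the distribution of the pair.

\begin{lemma}\label{L:split}
Fix $\eta\in\C_n$ with $\eta_i=1$, and let $x$ be uniform. If $(x',y')$ is obtained by splitting $(x,x\eta)$ at $i$, then $x'$ is uniform and $y'=x'\eta^i$.
\end{lemma}

\begin{proof}
The condition $w_i(x)\le w_i(x\eta)$ does not depend on $x_i$. Hence $x\mapsto x'$ is an involution of $\C_n$, and so it preserves $\mu$. Whichever point is moved, the product of the two points changes from $\eta$ to $\eta^i$.
\end{proof}

We can now prove the $K$-inequality.

\begin{theorem}\label{T:K}
Let $w$ be a weight and $U=\sum_iw_i^*$. The points $\bar x,\bar y$ are independent and uniform, and
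\begin{equation}\label{E:distribution}
\P(m_i>\lambda)\le\sigma\big(\mu(w_i>\lambda)\big)\quad\text{for every $i$ and every $\lambda\ge0$}.
\end{equation}
Moreover,
\begin{equation}\label{E:K}
K(W,t;L^1,L^\infty)\le\int_0^{\min\{t,1/2\}}U(\sigma^{-1}(s))\,ds\quad\text{for every $t\in(0,1]$}.
\end{equation}
\end{theorem}

\begin{proof}
Condition on $\xi$ and on all the $\theta_j$. By Lemma~\ref{L:split} and induction, the current pair always has the form $(x,x\eta)$, where $x$ is uniform and $\eta$ equals $-1$ exactly at the coordinates already split. At the end $\eta=\xi$. Thus $\bar x$ is uniform and independent of $\xi$, and $\bar y=\bar x\xi$. This proves the first assertion.

Next, condition only on $\xi_i=-1$ and $\theta_i=\theta$. Just before the split at $i$, the pair is $(x,x\eta)$, where $x$ is uniform and independent of $\eta$, and
\[
\eta_j=\xi_j\ \text{ if $\theta_j<\theta$},\qquad\eta_j=1\ \text{ otherwise}.
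\]
The variables $\eta_j$, $j\ne i$, are independent with mean $1-\theta$. The set $A=\{w_i>\lambda\}$ does not depend on the $i$th coordinate, and $m_i>\lambda$ if and only if both $x$ and $x\eta$ belong to $A$. By \eqref{E:SSE},
\[
\P(m_i>\lambda)\le\frac12\int_0^1\mu(A)^{1+\theta/2}\,d\theta,
\]
which is \eqref{E:distribution}.

Taking $\lambda=w_i^*(a)$ in \eqref{E:distribution} gives $m_i^*(\sigma(a))\le w_i^*(a)$ for $a\in(0,1)$. Taking $\lambda=0$ shows that $m_i^*=0$ on $[\frac12,1)$. Now \eqref{E:K} follows from $\int_0^tW^*\le\sum_i\int_0^tm_i^*$.
\end{proof}

The main result is the case $t=1$, with edge lengths given by a map.

\begin{theorem}\label{T:main}
Let $(M,d)$ be a metric space and $f\colon\C_n\to M$. Then
\begin{equation}\label{E:main}
\E D_f\le\frac94\sum_{i=1}^n\int_0^1\frac{(\dd_if)^*(s)}{\ell(s)}\,ds\le\frac92\sum_{i=1}^n\|\dd_if\|_{\psi_{1,1}}.
\end{equation}
In particular, every metric space has Talagrand type $(1,\psi_{1,1})$.
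\end{theorem}

\begin{proof}
Apply Theorem~\ref{T:K} to $w_i=\dd_if$. By the triangle inequality, $D_f(\bar x,\bar y)\le W$. Since $\bar x,\bar y$ are independent and uniform,
\[
\E D_f\le\E W\le\int_0^{1/2}U_f(\sigma^{-1}(s))\,ds=\int_0^1U_f(a)\sigma'(a)\,da.
\]
The first inequality in \eqref{E:main} now follows from \eqref{E:sigma}.

For the second one, write $\psi=\psi_{1,1}$. By homogeneity, it suffices to show that $\int_0^1u^*/\ell\le2$ whenever $u\ge0$ and $\E\psi(u)\le1$. The function $\psi$ is increasing, so $s\psi(u^*(s))\le1$. Since $\psi(t)\ge\sqrt t/2$ for $t\ge1$, we get $u^*(s)\le4s^{-2}$. Hence $\log(e+u^*(s))\le2\ell(s)$, and $\int_0^1u^*/\ell\le2\int_0^1\psi(u^*)\le2$.
\end{proof}

\begin{remarks}\
\begin{enumerate}[(i)]
\item If $w$ is the indicator of a set of marked edges, then \eqref{E:distribution} and \eqref{E:sigma} give the bound \eqref{E:marked}.
\item Suppose that the marked edges form the boundary of an increasing set $A$. A point $x$ whose edge in direction $i$ is marked belongs to $A$ exactly when $x_i=1$. So a split can have positive cost only when both points lie on the same side of the boundary, and it then separates them. Thus the path crosses the boundary at most once, and $W=|\chi_A(\bar x)-\chi_A(\bar y)|$. In this case the triangle inequality loses nothing.
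\end{enumerate}
\end{remarks}

If $M$ has nontrivial Enflo type, the first part of the path can be replaced by the diagonal of a subcube. This gives our partial result for $p>1$.

\begin{theorem}\label{T:Enflo}
Let $M$ have Enflo type $p>1$ with constant $T$, and let $f\colon\C_n\to M$. Put $a_i=\mu(\dd_if\ne0)$ and $N_r=\sum_i\E(\dd_if)^r/\ell(a_i)$. Then
\begin{equation}\label{E:Enflo}
\E D_f\le T(\lambda N_p)^{1/p}+2e^{-\lambda/4}N_1\quad\text{for every $\lambda\ge2$}.
\end{equation}
If $\dd_if\le1$ for every $i$ and $N=\sum_ia_i/\ell(a_i)$, then $\E D_f\le6T\big(N\log(e+N)\big)^{1/p}$.
\end{theorem}

\begin{proof}
Let $w_i=\dd_if$. Put $\tau_i=\min\{1,\lambda/\ell(a_i)\}$ if $a_i>0$, and $\tau_i=1$ otherwise. With $z,\xi,\theta_i$ as in Definition~\ref{D:path}, let $J=\{i\colon\xi_i=-1,\ \theta_i\le\tau_i\}$, and let $z^J$ be $z$ with the signs in $J$ reversed. Enflo type, applied on the subcubes with free coordinates $J$, gives
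\[
\E D_f(z,z^J)^p\le T^p\sum_i\tau_i\,\E w_i^p\le T^p\lambda N_p.
\]
Start from $(z,z^J)$ and split at the remaining $i$ with $\xi_i=-1$, in increasing order of $\theta_i$. By Lemma~\ref{L:split}, the final points are again independent and uniform. When the split at $i$ takes place with $\theta_i=\theta$, the pair is $(x,x\eta)$ as in the proof of Theorem~\ref{T:K}, except that now $\E\eta_j=1-\max\{\theta,\tau_j\}$ for $j\ne i$. By \eqref{E:SSE}, the expected cost at $i$ is at most
\[
\frac12\int_{\tau_i}^1\int_0^\infty\mu(w_i>v)^{1+\theta/2}\,dv\,d\theta\le\frac{\E w_i}2\int_{\tau_i}^1a_i^{\theta/2}\,d\theta.
\]
If $\tau_i<1$, then $\ell(a_i)>2$, and so $\log(1/a_i)\ge\ell(a_i)/2$. The last integral is then at most $4e^{-\lambda/4}/\ell(a_i)$. The triangle inequality yields \eqref{E:Enflo}. For the final assertion, note that $N_1,N_p\le N$, take $\lambda=4\log(e+N)$ and use $N/(e+N)\le N^{1/p}$.
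\end{proof}

We turn to general rearrangement-invariant norms. These are governed by a single operator.

\begin{definition}
For a measurable function $h$ on $(0,1)$, let
\[
Sh(t)=\frac1{\ell(t)}\int_t^1h^*(s)\,\frac{ds}s,\qquad t\in(0,1).
\]
\end{definition}

\begin{remark}
The function $Sh$ is nonincreasing. Indeed, it is the product of $\log(1/t)/\ell(t)$ and the mean of $h^*$ over $(t,1)$ with respect to $ds/s$, and both factors are nonincreasing. Since $\ell(t)\le2\ell(2t)$ for $t<\frac12$, we also have
\begin{equation}\label{E:Slower}
Sh(t)\gtrsim\frac{h^*(2t)}{\ell(2t)}\quad\text{for every $t\in(0,\tfrac12)$}.
\end{equation}
\end{remark}

\begin{theorem}\label{T:sharpK}
Let $(M,d)$ be a metric space and $f\colon\C_n\to M$. Then
\[
\int_0^tD_f^*(s)\,ds\lesssim\int_0^tSU_f(s)\,ds\quad\text{for every $t\in(0,1)$},
\]
with an absolute constant.
\end{theorem}

\begin{proof}
Write $D=D_f$, $U=U_f$ and $V(t)=\int_0^tU/\ell$. A change of variable gives $V(2t)\le4V(t)$ for $t\le\frac12$. By \eqref{E:Slower} and the monotonicity of $SU$, it suffices to prove that
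\begin{equation}\label{E:goal}
D^{**}(t)\lesssim\frac{V(t)}t+SU(t).
\end{equation}
If $t\ge\frac14$, Theorem~\ref{T:main} gives $D^{**}(t)\le4\,\E D\le9V(1)\le144V(t)$. Assume therefore that $t<\frac14$, and put $r=\sqrt t$.

Let $\varphi(x)$ be the mean of $D(x,y)$ over $y$. Then $\dd_i\varphi\le\dd_if$ and $D(x,y)\le\varphi(x)+\varphi(y)$. Hence $\varphi^{**}\le D^{**}\le2\varphi^{**}$. We estimate $\varphi^{**}(r)$ and $\varphi^{**}(t)-\varphi^{**}(r)$ separately.

For the first quantity, use \eqref{E:K} with $w_i=\dd_if$ and divide the integral at $\sigma(r)$. By \eqref{E:sigma} and the monotonicity of $U$,
\begin{equation}\label{E:first}
\varphi^{**}(r)\le W^{**}(r)\le\frac94\,\frac{V(r)}r+U(r)\le\frac94\Big(\frac{V(t)}t+\int_t^r\frac{U(s)}{s\ell(s)}\,ds\Big)+U(r).
\end{equation}

For the second, let $s\le\frac12$ and $g=(\varphi-\varphi^*(s))_+$. Then $\mu(g\ne0)\le s$, so $\E D_g\ge2\mu(g=0)\,\E g\ge\E g$. Furthermore, $\dd_ig\le\dd_if$ and $\mu(\dd_ig\ne0)\le2s$. Theorem~\ref{T:main}, applied to $g$, gives
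\[
s\big(\varphi^{**}(s)-\varphi^*(s)\big)=\E g\le\tfrac94V(2s)\le9V(s).
\]
The derivative of $\varphi^{**}$ equals $-(\varphi^{**}(s)-\varphi^*(s))/s$ almost everywhere. Integration by parts then yields
\begin{equation}\label{E:second}
\varphi^{**}(t)-\varphi^{**}(r)\le9\int_t^r\frac{V(s)}{s^2}\,ds\le9\Big(\frac{V(t)}t+\int_t^r\frac{U(s)}{s\ell(s)}\,ds\Big).
\end{equation}

Finally, $\ell\ge\ell(t)/2$ on $(t,r)$, and $\log(r/t)\ge\ell(t)/4$. Therefore
\[
\int_t^r\frac{U(s)}{s\ell(s)}\,ds\le2SU(t)\qquad\text{and}\qquad U(r)\le4SU(t).
\]
Together with \eqref{E:first} and \eqref{E:second}, this proves \eqref{E:goal}.
\end{proof}

The operator $S$ cannot be improved, even for scalar functions. This is the content of the reduction principle.

\begin{theorem}\label{T:reduction}
Let $X$ be an r.i.~quasinorm and $Y$ an r.i.~norm. The following three statements are equivalent.
\begin{enumerate}[(i)]
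\item $\|D_f\|_Y\lesssim\|U_f\|_X$ for every $n$, every metric space $M$ and every $f\colon\C_n\to M$.
\item $\|D_f\|_Y\lesssim\|U_f\|_X$ for every $n$ and every $f\colon\C_n\to\R$.
\item $\|Sh\|_Y\lesssim\|h\|_X$ for every measurable function $h$ on $(0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{(iii) implies (i).} Combine Theorem~\ref{T:sharpK} with the Hardy--Littlewood--P\'olya principle.

\emph{(i) implies (ii).} This is a special case.

\emph{(ii) implies (iii).} We first construct auxiliary functions. For $k\ge0$, consider the cube of dimension $n=2^{k+4}$. Let $\nu(x)$ be the number of positive coordinates of $x$, let $\pi(j)=\mu(\nu\ge j)$, and put
\[
Z_k(x)=\min\{-\log_2\pi(\nu(x)),\,2^{k+2}\}.
\]
Hoeffding's inequality gives $\pi(7n/8)\le e^{-9n/32}<2^{-2^{k+2}}$. Thus, if $-\log_2\pi(j)<2^{k+2}$, then $j+1\le7n/8$, and
\[
\frac{\pi(j)}{\pi(j+1)}\le1+\frac{\mu(\nu=j)}{\mu(\nu=j+1)}=1+\frac{j+1}{n-j}\le8.
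\]
By this estimate and the definition of $\pi$,
\begin{equation}\label{E:Z}
\dd_iZ_k\le3\qquad\text{and}\qquad2^{-v-3}\le\mu(Z_k\ge v)\le2^{-v}\quad\text{for $0\le v\le2^{k+2}$}.
\end{equation}

Let $\|h\|_X<\infty$, and put $H(v)=h^*(2^{-v})$ for $v>0$. This function is finite and nondecreasing. Write $H=\sum_{k\ge0}H_k$, where
\[
H_0=\min\{H,H(2)\},\qquad H_k=\min\{H,H(2^{k+1})\}-\min\{H,H(2^k)\}\quad\text{for $k\ge1$}.
\]
Each $H_k$ is nonnegative, nondecreasing and constant on $[2^{k+1},\infty)$. For $k\ge1$ it vanishes on $(0,2^k]$. Fix $k_0\ge1$, place $Z_0,\dots,Z_{k_0}$ on disjoint blocks of coordinates, and define
\[
f=\sum_{k=0}^{k_0}g_k,\qquad g_k=2^{-k}\int_0^{Z_k}H_k(v)\,dv.
\]

If $i$ belongs to the $k$th block, then $\dd_if\le3\cdot2^{-k}H_k(Z_k+3)$. By \eqref{E:Z}, $Z_k^*(s)\le\log_2(1/s)$. The block has $2^{k+4}$ coordinates, and therefore
\begin{equation}\label{E:Uupper}
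U_f(s)\le48\sum_kH_k\big(\log_2(8/s)\big)\le48\,h^*(s/8).
\end{equation}

To estimate $D_f$ from below, let $t=2^{-m}$ with a real $m\in[2,2^{k_0}]$, and put $A_k=\frac1m\int_0^mH_k$. Then $A_k=0$ if $2^k\ge m$, and
\[
\sum_kA_k=\frac1{\log(1/t)}\int_t^1h^*(s)\,\frac{ds}s\ge Sh(t).
\]
For $2^k<m$, let $G_k=\{Z_k\ge\min\{m,2^{k+2}\}\}$. We have $g_k\ge A_k$ on $G_k$. This is clear if $m\le2^{k+2}$, and otherwise $g_k\ge2\sup H_k$ on $G_k$.

By \eqref{E:Z}, each $G_k$ has measure at least $t/8$. By independence, the intersection of the sets $G_k$ with $2^k\le m/16$ has measure at least
\[
\prod_{2^k\le m/16}2^{-7\cdot2^k}\ge t.
\]
At most four indices satisfy $m/16<2^k<m$. So $\sum_kA_k$ is a sum of at most five terms, each of which is a lower bound for $f$ on a set of measure at least $t/8$. Hence
\[
\mu\big(f\ge\tfrac15Sh(t)\big)\ge t/8.
\]

On the other hand, $g_0=0$ with probability at least $2^{-16}$, and $g_k=0$ with probability at least $1-2^{-2^k}$ for $k\ge1$. Thus $\mu(f=0)\ge2^{-17}$, and it follows that $Sh(t)\le5D_f^*(2^{-21}t)$ for $2^{-2^{k_0}}\le t\le\frac14$. Since $Sh$ and $D_f^*$ are nonincreasing,
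\[
Sh(t)\le5D_f^*(2^{-23}t)\quad\text{for every $t\in(2^{-2^{k_0}},1)$}.
\]
By \eqref{E:dilation}, (ii) and \eqref{E:Uupper}, we conclude that
\[
\big\|\chi_{(2^{-2^{k_0}},1)}Sh\big\|_Y\lesssim\|D_f\|_Y\lesssim\|U_f\|_X\lesssim\|h\|_X.
\]
Letting $k_0\to\infty$ and using the Fatou property, we obtain (iii).
\end{proof}

As an application, we find the optimal domains for the Orlicz--Karamata targets $L^{p,\ell^\alpha}$. The case $p=1$, $\alpha=0$ shows that the first inequality in \eqref{E:main} is optimal.

\begin{theorem}
Let $1<p<\infty$ and $\alpha\in\R$, or let $p=1$ and $\alpha\ge0$. For an r.i.~quasinorm $X$, the following statements are equivalent.
\begin{enumerate}[(i)]
\item $\|D_f\|_{L^{p,\ell^\alpha}}\lesssim\|U_f\|_X$ for every map $f$ from a cube into a metric space.
\item $\|h\|_{L^{p,\ell^{\alpha-1}}}\lesssim\|h\|_X$ for every measurable function $h$ on $(0,1)$.
\end{enumerate}
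\end{theorem}

\begin{proof}
By Theorem~\ref{T:reduction}, it suffices to show that $\|Sh\|_{L^{p,\ell^\alpha}}\approx\|h\|_{L^{p,\ell^{\alpha-1}}}$. The lower bound follows from \eqref{E:Slower}. For the upper bound, write $\int_t^1h^*(s)\frac{ds}s=\int_1^{1/t}h^*(vt)\frac{dv}v$, and note that $1\le\ell(t)/\ell(vt)\le1+\log v$ for $1\le v\le1/t$. Minkowski's inequality gives
\[
\|Sh\|_{L^{p,\ell^\alpha}}\le\|h\|_{L^{p,\ell^{\alpha-1}}}\int_1^\infty(1+\log v)^{|\alpha-1|}v^{-1-1/p}\,dv,
\]
and the integral is finite.
\end{proof}

\end{document}
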